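\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\MN{{\rm MN}}
\newcommand\GL{{\rm GL}}
\newcommand\Nov{\widehat{\Lambda}}
\newcommand\HH{{\mathcal H}}
\newcommand\MM{{\mathcal M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Twisted Novikov Inequalities for Knots and the Morse--Novikov Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the twisted Novikov inequalities of Goda and Pajitnov do not compute the Morse--Novikov number of a knot, although they are known to detect whether it is zero. For every $n\geq 1$ and $\varepsilon>0$ we construct a knot with Morse--Novikov number $2n$ for which no integral representation with finite image gives a lower bound larger than $2+\varepsilon$. We also construct knots with Morse--Novikov number $2n$ for which no representation, of any dimension and over any principal ideal domain, gives more than $(4n+2)/3$. In both cases the knots can be taken to be prime. Along the way we find non-fibered knots whose twisted Alexander polynomials are nonzero, over every field, in all dimensions below a prescribed bound.
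\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the question whether the {\it Morse--Novikov number} $\MN(K)$ of a knot $K\subset S^3$ can be computed from the {\it twisted Novikov homology} of its exterior. The number $\MN(K)$ is the least number of critical points of a circle valued Morse function on $S^3\setminus K$ that is standard near $K$, so that it measures how far $K$ is from being fibered. Each linear representation of the knot group gives a lower bound for it. We prove that the supremum of all these bounds can fall short of $\MN(K)$ by an arbitrarily large amount.

Morse theory for circle valued functions was initiated by Novikov \cite{Nov}, and his inequalities were shown by Farber \cite{Far} to be sharp for closed manifolds of dimension at least six with infinite cyclic fundamental group. The Morse--Novikov number of a knot was introduced in \cite{PRW}, and it is closely related to the handle number of Seifert surfaces \cite{Goda}. For knots the original inequalities are not sharp, since they give nothing when the Alexander polynomial is monic. Goda and Pajitnov \cite{GP} therefore twisted Novikov homology by a representation $\rho$ of the knot group, and obtained a rational lower bound for $\MN(K)$, which we denote by $\nu(K,\rho)$. With a representation of finite image they proved that the sum of $n$ copies of the Conway knot has Morse--Novikov number at least $2n/5$, where the untwisted bound is zero.

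Twisting has since turned out to repair the other classical defects of the Alexander polynomial. By theorems of Friedl and Vidussi, representations with finite image detect both fiberedness \cite{FVfiber} and the genus \cite{FVnorm}. Moreover, every non-fibered knot has a finite quotient whose twisted Alexander polynomial is zero \cite{FVvanish}. Thus $\MN(K)>0$ if and only if $\nu(K,\rho)>0$ for some integral $\rho$ with finite image. This leaves the question whether the bounds $\nu(K,\rho)$ also detect the value of $\MN(K)$. To our knowledge it has not been answered, either for representations with finite image or for arbitrary ones.

The answer is negative in both cases. For integral representations with finite image, which include the permutation representations of all finite covers, the bounds can stay below $2+\varepsilon$ while $\MN(K)$ is arbitrarily large (Theorem~\ref{thm:finite}). For arbitrary representations over arbitrary principal ideal domains, they can miss asymptotically one third of the critical points (Theorem~\ref{thm:all}).

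Among related works, the closest is Baker's theorem \cite{Baker} that $\MN$ is additive under connected sum and unchanged by cabling. It supplies the Morse--Novikov numbers of our examples. What is new here are the upper bounds for $\nu(K,\rho)$, which are uniform in $\rho$. Handle numbers are studied by sutured manifold methods in \cite{BM}. It is shown in \cite{IMS} that the orders of the finite groups required in the vanishing theorem of \cite{FVvanish} are unbounded. We obtain the same conclusion for the dimensions of arbitrary representations over arbitrary fields (Corollary~\ref{cor:vanish}).

Let us describe the two constructions. A twisted Novikov bound is a maximum over the primes of a principal ideal domain, whereas $\MN$ of a connected sum is a sum over the summands. We therefore look for summands that cannot all contribute fully at the same prime, whatever the representation. In the first construction the summands come from one two-bridge link by twisting $m$ times. A prime at which such a summand contributes much corresponds to an algebraic number. Counting roots shows that the degree of this number is not much larger than $m$, and an estimate of Mahler measures shows that it is not much smaller. The latter is a form of the gap principle for lacunary polynomials \cite{Len}. Summands with very different values of $m$ then contribute at different primes. In the second construction the summands are twist knots. A relation among three consecutive layers of the infinite cyclic cover saves one generator in three, up to torsion of order $p$, where $p$ is the number of twists. Torsion of coprime orders is then generated by a single element, as in the generation gaps of free products \cite{GL}.

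In Section~\ref{sec:pre} we recall Morse--Novikov numbers, twisted Novikov homology and two facts on polynomials. In Section~\ref{sec:module} we compute the Novikov modules of the two families of knots, and describe the effect of connected sum and cabling. Section~\ref{sec:finite} treats representations with finite image, and Section~\ref{sec:all} treats arbitrary representations.

\section{Preliminaries}\label{sec:pre}

In this section we fix notation and state the results that we quote. Throughout, $K$ is an oriented knot in $S^3$ with exterior $E(K)$ and group $G$. The homomorphism $\xi\colon G\to\Z$ sends a meridian to $1$, and $\xi(g)$ is called the {\it degree} of $g$.

\subsection{Morse--Novikov numbers}

A Morse function $S^3\setminus K\to S^1$ is {\it regular} if it is the angular coordinate of $D^2$ on a tubular neighborhood $K\times D^2$. The least number of critical points of a regular Morse function is $\MN(K)$. We use the following two theorems.

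\begin{theorem}[Baker \cite{Baker}]\label{thm:baker}
For knots in $S^3$ we have $\MN(K_1\# K_2)=\MN(K_1)+\MN(K_2)$, and $\MN(K')=\MN(K)$ whenever $K'$ is a cable of $K$.
\end{theorem}

\begin{theorem}[Pajitnov \cite{Paj}]\label{thm:tunnel}
The number $\MN(K)$ is at most twice the tunnel number of $K$.
\end{theorem}

\subsection{Twisted Novikov homology}

The {\it Novikov ring} $\Nov=\Nov_G$ consists of the formal sums $\sum n_g g$, with $n_g\in\Z$, that have only finitely many nonzero terms below any given degree. If all entries of a square matrix $B$ over $\Nov$ have only terms of positive degree, then $I-B$ is invertible, with inverse $\sum_j B^j$. In particular $g-1$ is a unit whenever $\xi(g)\neq 0$.

Let $R$ be a principal ideal domain, possibly a field, and let $R((z))=R[[z]][z^{-1}]$. This is again a principal ideal domain. Indeed, the lowest coefficients of the elements of an ideal form an ideal of $R$, and by long division an element whose lowest coefficient generates the latter generates the former. For a finitely generated $R((z))$-module $H$, let $\mu(H)$ be its least number of generators. The structure theorem gives
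\begin{equation}\label{eq:mu}
\mu(H)=\max_k\ \dim_k (H\otimes k),
\end{equation}
where $k$ runs over the quotients of $R((z))$ by maximal ideals.

For a representation $\rho\colon G\to \GL(d,R)$, let $V_\rho$ be the module $R((z))^d$ of row vectors. It is a right $\Nov$-module by $v\cdot g=z^{\xi(g)}v\rho(g)$.

\begin{definition}
The {\it twisted Novikov homology} of $K$ and the {\it twisted Novikov bound} are
$$
H(K,\rho)=H_1(E(K);V_\rho),\qquad \nu(K,\rho)=\frac{2}{d}\,\mu(H(K,\rho)).
$$
\end{definition}

\begin{theorem}[Goda--Pajitnov \cite{GP}]\label{thm:GP}
For every $\rho\colon G\to\GL(d,\Z)$ we have $\nu(K,\rho)\leq \MN(K)$.
\end{theorem}

In \cite{GP} the number $\mu(H(K,\rho))$ is written as the sum of the rank and the torsion number. The other homology groups give no further inequality. Indeed $H_0$ is zero, and since $E(K)$ has a two-dimensional spine of Euler characteristic zero, $H_2$ is free of the same rank as $H_1$.

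\subsection{Coranks and Mahler measure}

The {\it corank} of a square matrix over a field is the dimension of its kernel.

\begin{lemma}\label{lem:corank}
Let $B(u)$ be a square matrix over $k[u]$, where $k$ is a field. If $B(u_0)$ has corank $j$, then $(u-u_0)^j$ divides $\det B(u)$.
\end{lemma}

\begin{proof}
After column operations over $k$, there are $j$ columns that vanish at $u_0$.
\end{proof}

The {\it Mahler measure} of a nonzero polynomial $P=c\prod_j(u-\alpha_j)\in\C[u]$ is
$$
\MM(P)=|c|\prod_j\max(1,|\alpha_j|).
$$
It is multiplicative, it is at least $|P(0)|$, and it is at least $1$ if $P\in\Z[u]$. By Jensen's formula it is at most the maximum of $|P|$ on the unit circle.

\section{The Novikov module of a knot}\label{sec:module}

In this section we describe one module from which all the groups $H(K,\rho)$ are obtained, and we compute it for the knots used later.

\subsection{Definitions and examples}

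\begin{definition}
The {\it Novikov module} of $K$ is the left $\Nov$-module $\HH(K)=H_1(E(K);\Nov)$.
\end{definition}

The following lemma is standard.

\begin{lemma}\label{lem:fox}
Let $X$ be a connected finite complex with a homomorphism $\pi_1(X)\to G$, and let $V$ be a right $\Nov$-module.
\begin{itemize}
\item[(i)] Suppose that $\pi_1(X)=\langle\, t,x_1,\ldots,x_m\mid r_1,\ldots,r_l\,\rangle$, where $t$ has degree $1$. Then $H_1(X;V)\cong V^m/V^lB$, where $B$ is the matrix of Fox derivatives $(\partial r_i/\partial x_j)$. In particular, $H(K,\rho)\cong V_\rho\otimes_{\Nov}\HH(K)$.
\item[(ii)] Suppose that $X$ is aspherical and that $\pi_1(X)$ has a central element $h$ of nonzero degree. Then $H_*(X;V)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we may replace $X$ by the presentation complex. The first boundary map $V\oplus V^m\to V$ is the bijection $v\mapsto v(t-1)$ on the first summand. Hence projection to $V^m$ identifies the $1$-cycles with $V^m$, and it takes the boundaries to $V^lB$.

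For (ii), the chain complex $C$ of the universal cover is a free resolution of $\Z$. Multiplication by $h$ is an equivariant chain map covering the identity of $\Z$, so it is homotopic to the identity. Thus $h-1$ induces zero on the homology of $V\otimes C$. It also induces an automorphism of $V\otimes C$, because its image in $\Nov$ is a unit.
\end{proof}

\begin{example}\label{ex:J}
Let $L=L_x\cup L_y$ be the two-bridge link of type $(12,5)$. Its components are unknotted and have linking number $\pm2$. Its group has the standard presentation \cite{BZ}
$$
\langle\, x,y\mid xwx^{-1}w^{-1}\,\rangle,\qquad
w=y\,x\,y^{-1}x^{-1}y\,x\,y\,x^{-1}y^{-1}x\,y,
$$
where $x,y$ are meridians and the $i$th exponent in $w$ is $(-1)^{\lfloor 5i/12\rfloor}$. Orient the longitude $\lambda$ of $L_y$ so that it is homologous to $2x$. For $m\geq1$, fill the torus around $L_y$ along the slope $y-m\lambda$. The result is the exterior of a knot $J_m\subset S^3$ with meridian $x$. We have $\xi(y)=2m$, and the core of the filling has degree $2$.

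The filling solid torus and its boundary are acyclic by Lemma~\ref{lem:fox}~(ii), so $\HH(J_m)$ can be computed from the exterior of $L$. The derivative of the relator with respect to $y$ is $(x-1)\,\partial w/\partial y$, and $x-1$ is a unit. Hence $\HH(J_m)\cong\Nov/\Nov f$, where
\begin{align*}
f=\frac{\partial w}{\partial y}={}&1-yxy^{-1}+yxy^{-1}x^{-1}+yxy^{-1}x^{-1}yx\\
&-yxy^{-1}x^{-1}yxyx^{-1}y^{-1}+yxy^{-1}x^{-1}yxyx^{-1}y^{-1}x .
\end{align*}
Sorting the terms by degree, we write
\begin{equation}\label{eq:f}
f=(1+g_1)-g_2-g_3+(g_4+g_5),
\end{equation}
where $g_1,\ldots,g_5\in G$ have degrees $0,\ 1,\ 2m,\ 2m+1,\ 2m+1$, respectively.

The trivial representation over $\Z$ sends $f$ to $2-z-z^{2m}+2z^{2m+1}$, which is not a unit of $\Z((z))$. Hence $\MN(J_m)\geq2$. Since $L$ has tunnel number one, $E(J_m)$ has a Heegaard splitting of genus two. By Theorem~\ref{thm:tunnel} we obtain $\MN(J_m)=2$.
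\end{example}

\begin{example}\label{ex:T}
For $p\geq2$, let $T_p$ be the twist knot with Alexander polynomial $p(z-1)^2+z$, so that $T_2=5_2$ and $T_3=7_2$. Its group is \cite{HS}
$$
\langle\, t,y\mid wt=yw\,\rangle,\qquad w=(yt^{-1})^p(y^{-1}t)^p,
$$
where $t,y$ are meridians. Set $a=yt^{-1}$, $a_j=t^jat^{-j}$ and $A_j=a_j^p$. Then $w=A_0A_{-1}^{-1}$, and the relation reads $w=a\,twt^{-1}$, that is,
\begin{equation}\label{eq:layers}
a=A_0A_{-1}^{-1}A_0A_1^{-1}.
\end{equation}
We use the generators $t,a$ and the relator $r=A_{-1}A_0^{-1}aA_1A_0^{-1}$. Put $\sigma=1+a+\cdots+a^{p-1}$. Since $\partial A_j/\partial a=t^j\sigma$, and $a$ and all $A_j$ have degree zero, we obtain
\begin{equation}\label{eq:sigma}
\HH(T_p)\cong\Nov/\Nov f,\qquad f=t\,\frac{\partial r}{\partial a}=\sigma+(\text{terms of positive degree}).
\end{equation}
The Alexander polynomial of $T_p$ is not monic and its tunnel number is one. As in the preceding example, $\MN(T_p)=2$.
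\end{example}

\subsection{Effect of connected sum and cabling}

\begin{lemma}\label{lem:sum}
Let $K=K_1\#\cdots\#K_n$, and let $G_i\subset G$ be the group of $K_i$. Then
$$
\HH(K)\cong\bigoplus_i\Nov_G\otimes_{\Nov_{G_i}}\HH(K_i),\qquad
H(K,\rho)\cong\bigoplus_i H(K_i,\rho|_{G_i}).
$$
\end{lemma}

\begin{proof}
The group $G$ is the free product of the $G_i$ amalgamated along a meridian $t$. Choose presentations of the $G_i$ having $t$ as a generator, and take their union. The matrix $B$ of Lemma~\ref{lem:fox}~(i) is then block diagonal.
\end{proof}

\begin{lemma}\label{lem:cable}
Let $K'$ be a cable of $K$ with winding number $r\geq2$, and let $\rho$ be a representation of its group. Then $\nu(K',\rho)\leq\nu(K,\rho|_G)$.
\end{lemma}

\begin{proof}
The exterior $E(K')$ is the union of $E(K)$ and a cable space along a torus. The regular fiber of the cable space is central and has nonzero degree. By Lemma~\ref{lem:fox}~(ii) the cable space and the torus are acyclic, so $H(K',\rho)\cong H_1(E(K);V_\rho)$. The degree for $K'$ restricts to $r\xi$ on $G$. Hence this module is obtained from $H(K,\rho|_G)$ by extension of scalars along $z\mapsto z^r$, which does not increase the number of generators.
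\end{proof}

\section{Representations with finite image}\label{sec:finite}

In this section we determine at which primes the knot $J_m$ can contribute to a twisted Novikov bound, and we apply the result to connected sums.

Put $e=2m$. Let $\rho$ be a $d$-dimensional representation of the group of $J_m$, and set $U_i=\rho(g_i)$ for the elements in \eqref{eq:f}. We define
$$
\Phi(z,s)=(I+U_1)-zU_2-sU_3+zs(U_4+U_5),\qquad F(z,s)=\det\Phi(z,s).
$$
By Example~\ref{ex:J}, the matrix $\Phi(z,z^e)$ presents $H(J_m,\rho)$. The polynomial $F$ has degree at most $d$ in each variable. Its coefficient of $s^d$ is
\begin{equation}\label{eq:top}
\det\bigl(-U_3+z(U_4+U_5)\bigr),
\end{equation}
whose constant term is a unit. In particular $F\neq0$.

\subsection{The corank at a generic point}

\begin{proposition}\label{prop:generic}
Let $k$ be any field and let $\rho$ take values in $\GL(d,k)$. Then the corank $b$ of $\Phi(z,z^e)$ over $k(z)$ satisfies $b\leq d/e$.
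\end{proposition}

\begin{proof}
By Lemma~\ref{lem:corank}, $(s-z^e)^b$ divides $F$ in $k(z)[s]$. Being monic in $s$, it divides $F$ in $k[z,s]$. Comparing degrees in $z$ gives $eb\leq d$.
\end{proof}

\begin{corollary}\label{cor:vanish}
The knot $J_m$ is not fibered, but its twisted Alexander polynomial is nonzero for every representation of dimension less than $2m$ over every field.
\end{corollary}

\begin{proof}
We have $\MN(J_m)=2$. The twisted Alexander polynomial is nonzero if and only if $H_1(E(J_m);k[z^{\pm1}]^d)$ is a torsion module, that is, if and only if $H(J_m,\rho)=0$. For $d<e$ this holds by Proposition~\ref{prop:generic}.
\end{proof}

\subsection{The corank at an algebraic point}

\begin{proposition}\label{prop:algebraic}
Let $\rho$ take values in a finite subgroup of $\GL(d,\Z)$. Let $P\in\Z[z]$ be primitive and irreducible of degree $D\geq1$, with $|P(0)|\geq2$, and let $\tau$ be a root of $P$. Then the corank $\kappa$ of $\Phi(\tau,\tau^e)$ satisfies
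$$
\frac{\kappa}{d}\ \leq\ \frac1e+3\min\Bigl(\frac eD,\ \frac De\Bigr).
$$
\end{proposition}

\begin{proof}
Write $P=c\prod_{j=1}^D(z-\tau_j)$ over $\C$. Since $\Phi$ has integer coefficients, every $\Phi(\tau_j,\tau_j^e)$ has corank $\kappa$.

First we count roots. Let $b$ be the corank of $\Phi(z,z^e)$ over $\Q(z)$, and choose a square submatrix of size $d-b$ with nonzero determinant. This determinant has degree at most $(e+1)d$. At each $\tau_j$ the submatrix has rank at most $d-\kappa$, so by Lemma~\ref{lem:corank} its determinant vanishes there to order at least $\kappa-b$. Hence $(\kappa-b)D\leq(e+1)d$. Together with Proposition~\ref{prop:generic} this gives
$$
\frac\kappa d\leq\frac1e+\frac{e+1}D\leq \frac1e+\frac{3e}D .
$$

Next we compare the Mahler measures of
$$
Q(s)=c^d\prod_{j=1}^D F(\tau_j,s)\qquad\text{and}\qquad P_e(s)=c^e\prod_{j=1}^D(s-\tau_j^e).
$$
Up to sign these are the resultants with respect to $z$ of $P$ with $F$ and with $s-z^e$, so they lie in $\Z[s]$. The polynomial \eqref{eq:top} has constant term $\pm1$, while $|P(0)|\geq2$. By Gauss's lemma it is not divisible by $P$, so it does not vanish at any $\tau_j$. Therefore $Q\neq0$.

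The polynomial $P_e$ is primitive. Indeed, $P_e(z^e)=\pm\prod_{\zeta^e=1}P(\zeta z)$, and no factor on the right vanishes modulo a maximal ideal of $\Z[\exp(2\pi i/e)]$. By Lemma~\ref{lem:corank}, $(s-\tau_j^e)^\kappa$ divides $F(\tau_j,s)$ for each $j$. Hence $P_e^\kappa$ divides $Q$ in $\C[s]$, and by Gauss's lemma also in $\Z[s]$. It follows that
$$
\MM(Q)\geq\MM(P_e)^\kappa=\MM(P)^{e\kappa}.
$$

On the other hand, the finite image of $\rho$ preserves a Hermitian norm on $\C^d$. In the corresponding operator norm, for $|s|=1$, we have
$$
\|\Phi(\tau_j,s)\|\leq 3+3|\tau_j|\leq 6\max(1,|\tau_j|).
$$
Consequently
$$
\MM(Q)\leq\max_{|s|=1}|Q(s)|\leq 6^{dD}\MM(P)^d .
$$
Since $\MM(P)\geq|P(0)|\geq2$, we have $6\leq\MM(P)^3$. The two estimates for $\MM(Q)$ therefore give $e\kappa\leq d+3dD$, which is the remaining inequality.
\end{proof}

\subsection{Knots with bounded twisted Novikov numbers}

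\begin{theorem}\label{thm:finite}
Let $n\geq1$ and $q\geq2$ be integers, and let
$$
K=J_{q^2}\,\#\,J_{q^4}\,\#\cdots\#\,J_{q^{2n}}.
$$
Then $\MN(K)=2n$, and for every $d$ and every $\rho\colon G\to\GL(d,\Z)$ with finite image we have
$$
\nu(K,\rho)\leq 2+\frac{12}{q-1}.
$$
\end{theorem}

\begin{proof}
The first assertion follows from Example~\ref{ex:J} and Theorem~\ref{thm:baker}. For the second, put $e_i=2q^{2i}$, and let $\Phi_i$ be the matrix associated with the restriction of $\rho$ to the $i$th summand. We note that
$$
\sum_i\frac1{e_i}\leq\frac1{2(q^2-1)} .
$$
Let $\mathfrak m$ be a maximal ideal of $\Z((z))$, let $k$ be the quotient field, and let $\tau\in k$ be the image of $z$. By Lemma~\ref{lem:sum}, the dimension of $H(K,\rho)\otimes k$ is $\sum_i\kappa_i$, where $\kappa_i$ is the corank of $\Phi_i(\tau,\tau^{e_i})$. By \eqref{eq:mu} it suffices to prove that
\begin{equation}\label{eq:goal}
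\sum_i\frac{\kappa_i}d\leq1+\frac6{q-1}.
\end{equation}

Suppose that $\tau$ is transcendental over the prime field of $k$. Then $\kappa_i/d\leq1/e_i$ by Proposition~\ref{prop:generic}, and \eqref{eq:goal} holds. This covers the case in which $k$ has characteristic $\ell>0$, since then $k={\mathbb F}_\ell((z))$ and $\tau=z$.

In the remaining case $\tau$ is a nonzero algebraic number. Let $P\in\Z[z]$ be its primitive minimal polynomial, of degree $D$. Since $P\in\mathfrak m$, it is not a unit of $\Z((z))$, and so $|P(0)|\geq2$. The numbers $e_i/D$ form a geometric progression of ratio $q^2$. At most one of them lies in the interval $(1/q,q]$, and for this index we use $\kappa_i\leq d$. Those that are at most $1/q$ have sum at most $q/(q^2-1)$, and so do the reciprocals of those that exceed $q$. Applying Proposition~\ref{prop:algebraic} to these indices, we obtain
$$
\sum_i\frac{\kappa_i}d\leq1+\frac1{2(q^2-1)}+\frac{6q}{q^2-1}\leq 1+\frac6{q-1}. \qedhere
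$$
\end{proof}

\begin{example}
For $q=13$ we obtain knots with Morse--Novikov numbers $2,4,6,\ldots$ for which all bounds from integral representations with finite image are at most $3$. The trivial representation already gives at least $2$.
\end{example}

\section{Arbitrary representations}\label{sec:all}

The estimate of Mahler measures used that the image of $\rho$ is finite. In this section we remove all hypotheses on $\rho$, at the cost of a weaker bound, by working with the Novikov module itself.

\subsection{Terms of lowest degree}

Let $\Lambda_0=\Z[\ker\xi]$ be the subring of $\Nov$ in degree zero.

\begin{lemma}\label{lem:lowest}
Let $B=B_0+B_+$ be an $l\times m$ matrix over $\Nov$, where $B_0$ has entries in $\Lambda_0$ and the entries of $B_+$ have only terms of positive degree. If the left module $\Lambda_0^m/\Lambda_0^lB_0$ is generated by $g$ elements, then so is $\Nov^m/\Nov^lB$.
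\end{lemma}

\begin{proof}
Let the rows of a $g\times m$ matrix $W$ over $\Lambda_0$ represent generators. There are matrices $X,Y$ over $\Lambda_0$ with $XB_0+YW=I$. The matrix $XB+YW=I+XB_+$ is invertible over $\Nov$. Hence the rows of $B$ and $W$ together generate $\Nov^m$.
\end{proof}

\subsection{Three copies of the Novikov module}

Let $p_1,\ldots,p_n\geq2$ be integers, and let $K=T_{p_1}\#\cdots\#T_{p_n}$. We denote by $c$ the least number of generators of the abelian group $\bigoplus_i\Z/p_i$.

\begin{proposition}\label{prop:three}
The $\Nov$-module $\HH(K)^{\oplus3}$ is generated by $2n+c$ elements.
\end{proposition}

\begin{proof}
Let $t$ be the common meridian of the summands. We attach the index $i$ to the elements of Example~\ref{ex:T} belonging to $T_{p_i}$, and write $a_{i,j}$, $A_{i,j}$, $\sigma_i$ and $f_i$. For $j\in\{-1,0,1\}$, right multiplication by $t^{-j}$ induces an isomorphism of left modules $\Nov/\Nov f_i\cong\Nov/\Nov\, t^jf_it^{-j}$. Thus Lemma~\ref{lem:sum} gives
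$$
\HH(K)^{\oplus3}\cong\bigoplus_{i=1}^n\ \bigoplus_{j=-1}^1\Nov/\Nov\, t^jf_it^{-j}.
$$
By \eqref{eq:sigma} and Lemma~\ref{lem:lowest}, it suffices to generate the module
$$
N=\bigoplus_{i,j}\Lambda_0/\Lambda_0\,\sigma_{i,j},\qquad \sigma_{i,j}=t^j\sigma_it^{-j},
$$
by $2n+c$ elements. Let $v_{i,j}$ be its standard generators. Let $\overline N$ be the quotient of $N$ by the submodule generated by the $2n$ elements $v_{i,\pm1}-v_{i,0}$, and let $v_i\in\overline N$ be the common image of the three elements $v_{i,j}$.

We have $\sigma_{i,j}v_i=0$ for $j=-1,0,1$. Multiplying on the left by $a_{i,j}-1$, we find that $A_{i,j}v_i=v_i$ for these three values of $j$. By \eqref{eq:layers}, the element $a_{i,0}$ also fixes $v_i$. It follows that
$$
p_iv_i=\sigma_{i,0}v_i=0 .
$$
The additive subgroup of $\overline N$ spanned by $v_1,\ldots,v_n$ is therefore a quotient of $\bigoplus_i\Z/p_i$, and it is generated by $c$ elements. These generate $\overline N$ as a module, so $N$ is generated by $2n+c$ elements.
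\end{proof}

\begin{theorem}\label{thm:all}
Let $K=T_{p_1}\#\cdots\#T_{p_n}$. Then $\MN(K)=2n$, and for every principal ideal domain $R$, every $d$ and every $\rho\colon G\to\GL(d,R)$ we have
$$
\nu(K,\rho)\leq\frac{4n+2c}3 .
$$
In particular, $\nu(K,\rho)\leq(4n+2)/3$ if the $p_i$ are pairwise coprime.
\end{theorem}

\begin{proof}
The value of $\MN(K)$ is given by Example~\ref{ex:T} and Theorem~\ref{thm:baker}. By Proposition~\ref{prop:three} there is an epimorphism $\Nov^{2n+c}\to\HH(K)^{\oplus3}$. Tensoring with $V_\rho$ shows that $H(K,\rho)^{\oplus3}$ is generated by $(2n+c)d$ elements over $R((z))$. By \eqref{eq:mu}, its least number of generators is $3\mu(H(K,\rho))$, and the inequality follows. For pairwise coprime $p_i$ we have $c=1$.
\end{proof}

\begin{example}
The knot $T_2\#T_3\#T_5\#T_7$ has Morse--Novikov number $8$, and all its twisted Novikov bounds are at most $6$. Thus rounding up to an even integer does not make the inequalities sharp. For the sum of $l$ copies of $5_2\#7_2$ we have $n=2l$ and $c=l$. Its Morse--Novikov number is $4l$, while all the bounds are at most $10l/3$. Hence the inequalities also fail to give the growth rate of $\MN$ on the multiples of a fixed knot.
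\end{example}

\begin{corollary}
For every $n\geq1$ and $\varepsilon>0$ there are prime knots $K'$ and $K''$ with $\MN(K')=\MN(K'')=2n$ such that:
\begin{itemize}
\item[(i)] $\nu(K',\rho)\leq2+\varepsilon$ for all integral representations $\rho$ with finite image;
\item[(ii)] $\nu(K'',\rho)\leq(4n+2)/3$ for all representations $\rho$ over principal ideal domains.
\end{itemize}
\end{corollary}

\begin{proof}
Take the $(2,1)$-cables of the knots of Theorem~\ref{thm:finite}, with $q$ large, and of Theorem~\ref{thm:all}, with pairwise coprime $p_i$. Cable knots are prime. The assertions follow from Theorem~\ref{thm:baker} and Lemma~\ref{lem:cable}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:three} applies beyond finite-dimensional representations. Let $\delta$ be any real valued invariant of finitely presented $\Nov$-modules that is additive on direct sums, does not increase under epimorphisms, and satisfies $\delta(\Nov)=1$. The dimension after extension of scalars to a skew field is an example. For the knots of Theorem~\ref{thm:all} we have $2\delta(\HH(K))\leq(4n+2c)/3$, so no bound of this form is sharp when $c<n$.
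\end{remark}

Two questions are not settled here. We do not know whether the ratio of $\MN(K)$ to the supremum of $\nu(K,\rho)$ over all representations can be arbitrarily large. Also, the knots for which we exhibit a gap are satellites, and it would be interesting to find hyperbolic ones.

\end{document}
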